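\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Magnetophotoluminescence as a complete probe of level statistics in arrays of quantum dots.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic field dependence of selectively excited photoluminescence of an array of quantum dots is analyzed for an arbitrary, in general non-Gaussian, disorder which shifts the ground level and shifts and splits the excited doublet. The inverse problem is solved exactly. Spectra taken in two fields give the reduced cyclotron mass, the mean square splitting, and the correlation of the levels without any fit. Spectra taken in $K$ fields give all joint moments of the center and the splitting of the doublet up to the order $2K-1$, and this order cannot be raised. Any infinite set of fields gives the entire joint distribution, provided that the line has exponentially decaying wings. For bounded disorder and spectra known with an error $\delta$, the best possible accuracy of the reconstruction is of the order of $1/K+1/\ln(1/\delta)$. No finite set of fields can establish level repulsion by itself. If the center and the splitting are known to be independent, two fields determine both distributions.
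\end{abstract}

\maketitle

An array of self-organized quantum dots (QDs) contains a macroscopic number of objects with discrete spectra, no two of which are identical. A single dot emits very narrow lines \cite{Marzin,Grundmann}, whereas the regular photoluminescence (PL) of the array is tens of meV wide. Photoluminescence excitation (PLE) and selectively excited photoluminescence (SPL) remove a part of this broadening because they address two levels of the same dot \cite{Fafard}. These spectra therefore carry information on the joint statistics of the levels.

Tsiper \cite{T96} attributed the fine structure of PLE and SPL to the splitting of a doubly degenerate excited level by a random potential. Tsiper, Wang, Merz, Efros, Fafard, Leonard, and Petroff \cite{T97} extended this theory to a magnetic field. From a fit to their data they obtained the correlation coefficient of the levels, $\rho=0.945$, and the reduced mass, $m_{\rm eff}=0.034m_0$, and they ascribed the strong field dependence of SPL to level repulsion. Their line shape rests on three assumptions: the matrix elements are Gaussian, the splitting is independent of the shifts, and its mean square equals that of the shift of the doublet. Recent theory of QD ensembles in a magnetic field also starts from a Gaussian distribution \cite{Kotova}. To our knowledge, it has not been established what the spectra determine when the statistics is not prescribed.

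Here we keep the two-level model of Ref.~\cite{T97} and remove all three assumptions. We find that the field dependence determines the whole joint distribution of the levels together with the mass, and we give an explicit inversion formula. We also find exactly up to what order a finite number of fields fixes the moments of this distribution, and we obtain matching upper and lower bounds on the error of the reconstruction.

The reason why the field is so informative is simple. A doublet with the center $u$ and the half-splitting $\Delta_0$ gives two lines at $u\pm\Delta_0$. At zero field one cannot tell whether a given line belongs to a narrow doublet centered nearby or to a wide one centered far away. The field pushes the two lines apart, and does so faster for a narrow doublet. Each field thus provides a new projection of the same distribution, taken along a family of hyperbolas in the plane $(u,\Delta_0)$.

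The situation resembles tomography. For projections along straight lines it is well known that $K$ directions fix the moments up to the order $K-1$, that they leave some densities invisible, and that a limited range of angles makes the inversion severely ill-conditioned \cite{Natterer,Davison,CW}. These facts guided us, but they do not cover the present problem, where the curves change their shape with the field and two branches are superimposed.

Let $\epsilon_0$ be the energy of the ground level of a dot. The excited doublet is described by the secular matrix \cite{T97}
\begin{equation}
\delta H=\begin{pmatrix}u+b & x+iy\\ x-iy & u-b\end{pmatrix},
\qquad b=\frac{\hbar\omega}{2}=\frac{\hbar eB}{2m_{\rm eff}} .
\label{matr}
\end{equation}
Its eigenvalues are $u\pm\sqrt{X+b^2}$, where $X=\Delta_0^2=x^2+y^2$. The array is characterized by a field-independent probability distribution $W(\epsilon_0,u,X)$, which is arbitrary and need not have a density. As in Refs.~\cite{T96,T97}, both components of the doublet contribute equally and the light is emitted from the ground level. The normalized intensity at the detection energy $\epsilon_0$ and the excitation energy $\epsilon_1$ is then
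\begin{equation}
I_b(\epsilon_0,\epsilon_1)=\frac12\sum_\pm\int du\,dX\,W(\epsilon_0,u,X)\,
\delta\big(\epsilon_1-u\mp\sqrt{X+b^2}\big).
\label{I}
\end{equation}
PLE and SPL are the cross sections of $I_b$ at fixed $\epsilon_0$ and at fixed $\epsilon_1$. By the spectrum in a given field we mean the whole function $I_b$.

It is convenient to integrate Eq.~(\ref{I}) with test functions:
\begin{equation}
\int d\epsilon_0d\epsilon_1\,h(\epsilon_0)f(\epsilon_1)I_b=
\big\langle h(\epsilon_0)A_f(u,X+b^2)\big\rangle,\qquad
A_f(u,X)=\frac12\sum_\pm f\big(u\pm\sqrt X\big).
\label{A}
\end{equation}
The brackets denote the average with $W$. The ground level is a spectator, so we omit $h(\epsilon_0)$ below. It can be restored in any relation that is linear in $W$. One can also apply the results to a single PLE curve, with $W$ replaced by the distribution at fixed $\epsilon_0$. The mean value of $\epsilon_1$ equals $\langle u\rangle$ in any field. Hence a diamagnetic shift common to all dots is removed by measuring the energies from their mean values.

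We begin with the lowest moments, $M_n(b)=\int\epsilon_1^nI_b\,d\epsilon_0d\epsilon_1$. The use of field-induced changes of the moments of a broad band is due to Henry, Schnatterly, and Slichter, who applied it to color centers \cite{HSS}. Setting $\langle\epsilon_0\rangle=\langle u\rangle=0$, we get from Eq.~(\ref{A})
\begin{equation}
M_2(b)=\langle u^2\rangle+\langle X\rangle+b^2,\qquad M_3(b)=M_3(0),
\label{M2}
\end{equation}
and $M_4(b)=M_4(0)+(6\langle u^2\rangle+2\langle X\rangle)b^2+b^4$. For the cumulant $\kappa_4=M_4-3M_2^2$ this gives
\begin{equation}
\kappa_4(b)=\kappa_4(0)-4\langle X\rangle b^2-2b^4 .
\label{M4}
\end{equation}
The growth of $M_2$ between any two fields yields the mass. Eq.~(\ref{M4}) then yields $\langle X\rangle$, and Eq.~(\ref{M2}) yields $\sigma_1^2=\langle u^2\rangle$. The moment of the spectrum with the weight $\epsilon_0\epsilon_1$ is $\langle\epsilon_0u\rangle=\rho\sigma_0\sigma_1$, where $\sigma_0^2=\langle\epsilon_0^2\rangle$. Thus all four parameters fitted in Ref.~\cite{T97} follow from two spectra for any disorder with finite fourth moments. The relation $\langle X\rangle=\sigma_1^2$, assumed there, can be checked rather than imposed. From now on we regard the mass as known.

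To go further we need the identity
\begin{equation}
\partial_X^{\,j+1}A_f(u,X)=\frac{1}{2^{2j+1}j!}\int_0^1dw\,(1-w^2)^j
A_{f^{(2j+2)}}(u,w^2X),\qquad j\geq0 .
\label{key}
\end{equation}
For $f=e^{it\epsilon}$ we have $A_f=e^{itu}\cos z$ with $z=t\sqrt X$, and $\partial_X=(t^2/2z)\,d/dz$. Eq.~(\ref{key}) is then the Poisson integral for the spherical Bessel functions \cite{DLMF},
\[
\Big(\frac1z\frac{d}{dz}\Big)^{j+1}\cos z=
\frac{(-1)^{j+1}}{2^jj!}\int_0^1dw\,(1-w^2)^j\cos wz .
\]
It extends to polynomials by expansion in $t$, and to smooth functions of compact support by Fourier superposition. Eq.~(\ref{key}) relates the response to the field to the zero-field spectra of fictitious arrays in which all splittings are multiplied by $w$.

We now show that any $K$ fields with distinct values $b_1^2,\dots,b_K^2$ determine all moments $\langle u^iX^l\rangle$ whose order $i+2l$ does not exceed $2K-1$. We assume here that the moments of the spectra are finite up to the order $4K-3$. The moments of $W$ of a given order $m$ are collected in the even polynomial
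\begin{equation}
Q_m(w)=\big\langle A_{\epsilon^m}(u,w^2X)\big\rangle=
\sum_{2l\leq m}\binom{m}{2l}\langle u^{m-2l}X^l\rangle\,w^{2l}.
\label{Q}
\end{equation}
Each $M_n(b)$ is a polynomial in $b^2$. Its constant term is $Q_n(1)$, and by Eq.~(\ref{key}) the coefficient of $b^{2j+2}$ in $M_{m+2j+2}$ is
\begin{equation}
\gamma_{mj}\int_0^1dw\,(1-w^2)^jQ_m(w),\qquad
\gamma_{mj}=\frac{(m+2j+2)!}{2^{2j+1}\,m!\,j!\,(j+1)!}.
\label{coef}
\end{equation}
Note that $\gamma_{mj}\geq\gamma_{0j}=1/\int_0^1(1-w^2)^jdw\geq1$.

Suppose that all moments of orders below $m$ have been found, where $m\leq2K-1$. Put $J=\lfloor m/2\rfloor$, so that $J\leq K-1$, and consider $M_{m+2j}$ with $0\leq j\leq J$. The coefficients of the powers higher than $b^{2j}$ contain only moments of orders below $m$, so they are known. The remaining $j+1\leq K$ coefficients follow by interpolation in $b^2$. In particular, we obtain $Q_m(1)$ and the integrals (\ref{coef}) with $j=0,\dots,J-1$.

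These numbers determine $Q_m$. Indeed, if they all vanish, then $Q_m=(1-w^2)q(w)$, where $q$ is a linear combination of $(1-w^2)^j$ with $j<J$. It follows that $\int_0^1(1-w^2)|q|^2dw=0$ and $q=0$. This completes the induction in $m$.

An infinite set of fields therefore gives all the moments, if they exist. Let the spectrum in one of the fields have exponentially decaying wings, that is, $\int e^{a|\epsilon_1|}I_b\,d\epsilon_0d\epsilon_1<\infty$ for some $a>0$. One of the two levels of each dot has an absolute value of at least $|u|+\Delta_0$. Hence $\langle e^{a(|u|+\Delta_0)}\rangle<\infty$ for every $W$ compatible with this spectrum. The characteristic function
\begin{equation}
\Psi(t,p)=\big\langle e^{itu}\cos p\Delta_0\big\rangle
\label{Psi}
\end{equation}
is then analytic near all real $t$ and $p$, and it is fixed by its Taylor coefficients, which are the moments. Restoring the factor $h=e^{i\tau\epsilon_0}$, we conclude that {\em the spectra in any infinite set of fields determine $W$ uniquely}. The fields may all lie in an arbitrarily short interval.

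The mass may also be allowed to fluctuate. Let $b=\beta B$, where $\beta>0$ is bounded and, at fixed $\epsilon_0$, independent of $u$ and $X$. The coefficient of $B^{2j}$ in each $M_n$ then carries the factor $\langle\beta^{2j}\rangle$. This factor is itself measured, being the leading coefficient of $M_{2j}$. An infinite set of fields thus gives the distribution of the masses together with $W$. Below we return to a common mass.

The inversion can be written in a closed form. Let $S(t,b)=\int e^{it\epsilon_1}I_b\,d\epsilon_0d\epsilon_1$, and let $S_j(t)$ be its $j$th derivative with respect to $b^2$ at $b=0$. By Eq.~(\ref{key}),
\begin{equation}
S_0(t)=\Psi(t,t),\qquad
S_{j+1}(t)=\frac{(-t^2)^{j+1}}{2^{2j+1}j!}\int_0^1dw\,(1-w^2)^j\,\Psi(t,wt).
\label{S}
\end{equation}
The even Legendre polynomials are $P_{2n}(w)=\sum_{j=0}^nc_{nj}(1-w^2)^j$, where $c_{nj}=(-n)_j(n+\frac12)_j/(j!)^2$ in terms of the Pochhammer symbols \cite{DLMF}. Expanding $\Psi(t,wt)$ in these polynomials, we obtain for $t\neq0$
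\begin{equation}
\Psi(t,p)=\sum_{n=0}^\infty(4n+1)\,P_{2n}(p/t)
\sum_{j=0}^n\frac{2^{2j+1}j!\,c_{nj}}{(-t^2)^{j+1}}\,S_{j+1}(t).
\label{inv}
\end{equation}

Eq.~(\ref{inv}) holds for all $p$, including $|p|>|t|$, if the wings of the spectrum decay faster than any exponential. To see this, use the plane wave expansion
\[
\cos wz=\sum_n(4n+1)\alpha_n(z)P_{2n}(w),\qquad
\alpha_n(z)=\int_0^1P_{2n}(w')\cos w'z\,dw',
\]
which is valid for all $w$. One has $|\alpha_n(z)|\leq|z|^{2n}/(4n+1)!!$ and $|P_{2n}(w)|\leq[2\max(1,|w|)]^{2n}$ \cite{DLMF}. For $z=t\Delta_0$ and $w=p/t$ the series is therefore majorized by $\exp[2\Delta_0\max(|t|,|p|)]$ and can be averaged term by term. The distribution of the centers is the Fourier transform of $\Psi(t,0)$. The distribution $F(\Delta_0)$ of the splittings is the cosine transform of $\Psi(t\to0,p)$.

A condition on the wings cannot be avoided. The bound on the derivatives given by Eq.~(\ref{key}) for $f=e^{it\epsilon}$ is uniform in $X$, so the Taylor series of $S$ in $b^2$ converges to $S$ for any $W$. According to Eq.~(\ref{S}), the spectra in all fields then depend only on the values of $\Psi$ in the sector $|p|\leq|t|$. Take an array whose two zero-field levels are independent and have Lorentzian distributions of half-width $\Gamma$, as in the Lloyd model \cite{Lloyd}. For this array $\Psi=\exp[-\Gamma(|t+p|+|t-p|)/2]$, which equals $e^{-\Gamma|t|}$ in the sector. Its spectra coincide in every field with those of an array with a Lorentzian $u$ and no splitting at all.

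Next we show that the order $2K-1$ cannot be raised. The function $A=A_f(u,X+b^2)$ obeys the wave equation in the variables $u$ and $\sqrt{X+b^2}$. Differentiating this equation $\nu$ times with respect to $X$, we get
\[
\big[\partial_u^2-4(X+b^2)\partial_X^2-(4\nu+2)\partial_X\big]\,\partial_X^\nu A=0 .
\]
Introduce the operators
\begin{equation}
D_k=\partial_u^2-4(X+b_k^2)\partial_X^2-(8k-6)\partial_X,\qquad
\Lambda=D_K\cdots D_2D_1 .
\label{D}
\end{equation}
The equation with $\nu=2k-2$ reads $D_k\partial_X^{2k-2}A=4(b^2-b_k^2)\partial_X^{2k}A$. Consequently,
\begin{equation}
\Lambda A=4^K\prod_{k=1}^K(b^2-b_k^2)\;\partial_X^{2K}A,
\qquad\text{while}\qquad \Lambda u^{2K}=(2K)!\,.
\label{Lam}
\end{equation}

Let $\chi(u,X)$ be a smooth function with a compact support in $X>0$, and put $g=\Lambda^\dagger\chi$, where $\Lambda^\dagger$ is the formal adjoint. By Eq.~(\ref{Lam}), $g$ is orthogonal to $A_f(u,X+b_k^2)$ for every $f$ and $k$, and in particular $\int g=0$. On the other hand, $\int u^{2K}g=(2K)!\int\chi$. Adding a small multiple of $g$ with $\int\chi\neq0$ to a continuous positive density changes $\langle u^{2K}\rangle$ and leaves all $K$ spectra intact.

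The same operator shows that a finite set of fields cannot prove level repulsion, which is the property $F(0)=0$. Consider the Gaussian array of Ref.~\cite{T97} with $|\rho|<1$. Its density $W(\epsilon_0,u,X)$ is continuous and positive for $X\geq0$, and $F(\Delta_0)\propto\Delta_0$ at small $\Delta_0$. We may assume that $b_1=0$, adding this field to the set if necessary. Let $\varphi\geq0$ be a smooth even function with a compact support and unit integral. Take $\chi=\varphi(u)X^{2K-3/2}$ near $X=0$, and cut it off smoothly at larger $X$.

In $\Lambda^\dagger=D_1^\dagger\cdots D_K^\dagger$, each operator with $k\geq2$ turns the leading term $X^a$ into $-4b_k^2a(a-1)X^{a-2}$. After $K-1$ steps the leading power is $X^{1/2}$, and $D_1^\dagger$ turns it into $-2X^{-1/2}$. Thus
\begin{equation}
g=g_0\,\varphi(u)X^{-1/2}+O(X^{1/2}),\qquad g_0\neq0 .
\label{twin}
\end{equation}
The integrations by parts against $A_f$ with $f=e^{it\epsilon}$ give no boundary terms. For $k\geq2$ this is because $a\geq5/2$, and for $k=1$ because the coefficient of $\partial_X^2$ in $D_1$ vanishes at $X=0$. So $g$ is still invisible in all $K$ fields.

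Choose a small $\eta$ with $\eta g_0>0$. Then $W+\eta\varphi(\epsilon_0)g$ is a probability density, since the singular term is nonnegative and the rest is bounded. It has exactly the same $K$ spectra as the Gaussian array, but its distribution of splittings has $F(0)=2\eta g_0>0$.

We turn to the accuracy of the reconstruction. Consider all arrays with $|\epsilon_0|,|u|,\Delta_0\leq R$, measured in $K\geq2$ equidistant fields from $b=0$ to $b=b_{\max}$. We compare two arrays by the Kantorovich distance $d$. This is the largest difference between their averages of a function $\Phi(\epsilon_0,u,\Delta_0)$ with $|\nabla\Phi|\leq1$. It equals the least mean displacement of the three energies needed to turn one array into the other. Let $E(K,\delta)$ be the supremum of $d$ over all pairs with $\int|I_b-I_b'|\,d\epsilon_0d\epsilon_1\leq\delta$ in each of the $K$ fields. No method of analysis can guarantee an error below $E/2$ from spectra known to within $\delta$, and any $W$ of this class that fits the data within $\delta$ has an error of at most $E(K,2\delta)$. We show below that for $0\leq\delta\leq1/2$
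\begin{equation}
cR\left[\frac1K+\frac1{\ln(1/\delta)}\right]\leq E(K,\delta)\leq
CR\left[\frac1K+\frac1{\ln(1/\delta)}\right].
\label{acc}
\end{equation}
Here and in the derivation $c$ and $C$ stand for positive constants, not always the same, which depend only on $b_{\max}/R$. We set $R=1$.

To obtain the upper bound, fix an integer $N$ with $1\leq N\leq K-2$ and put $L=N+1$. Take $h=\epsilon_0^r$, $r+m\leq N$, and $j\leq m/2$. The difference between the moments $M_{m+2j+2}$ of the two arrays is an even polynomial in $b$ of degree at most $2L$. In the measured fields it does not exceed $(2+b_{\max})^{2L}\delta$. Keeping every $\lfloor(K-1)/L\rfloor$th field and its mirror image, we get $2L+1$ equidistant nodes which span an interval $[-b',b']$ with $b_{\max}/2\leq b'\leq b_{\max}$. In the complex disk $|b|\leq b'$ the sum of the moduli of the Lagrange basis polynomials is at most
\[
(2L)^{2L}\sum_{i=-L}^{L}\frac{1}{(L+i)!\,(L-i)!}=\frac{(4L)^{2L}}{(2L)!}\leq(2e)^{2L}.
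\]
By the Cauchy inequalities, all coefficients of our polynomial are bounded by $C^N\delta$. Since $\gamma_{mj}\geq1$, the integrals in Eq.~(\ref{coef}) for the two arrays differ by at most $C^N\delta$.

Now expand the difference of the polynomials $Q_m$ in $P_{2n}$ with $n\leq m/2$. The coefficients of $P_{2n}$ alternate in sign both in powers of $1-w^2$ and in powers of $w^2$. The sums of their moduli are therefore $P_{2n}(\sqrt2)$ and $|P_{2n}(i)|$, and by the Laplace integral \cite{DLMF} neither exceeds $(1+\sqrt2)^{2n}$. It follows from Eq.~(\ref{Q}) that all moments $\langle\epsilon_0^ru^i\Delta_0^{2l}\rangle$ of total degree up to $N$ differ by at most $C^N\delta$.

The passage from the moments to the distance $d$ is standard \cite{KV}. Extend $\Phi$ evenly to $\Delta_0<0$ and let $\Phi(0)=0$. By the Jackson theorem \cite{Timan}, a function with $|\nabla\Phi|\leq1$ on the cube $[-1,1]^3$ is approximated within $C/N$ by a polynomial of total degree $N$. This polynomial can be taken even in $\Delta_0$. It is bounded by $C$, so its expansion in Chebyshev polynomials shows that the moduli of its coefficients sum to at most $C^N$. Thus
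\[
d\leq C/N+C^N\delta .
\]
We take for $N$ the smaller of $K-2$ and $\lfloor\ln(1/\delta)/(2\ln C)\rfloor$. The last term is then at most $\sqrt\delta$, which gives the upper bound in Eq.~(\ref{acc}). If this $N$ is zero, the bound is trivial because $d\leq3$.

For the lower bound we construct two pairs of arrays, with $\epsilon_0=0$ in all dots. Denote by $\|\cdot\|$ the integral of the modulus. Let $\varphi_n$ be the convolution of $4n$ centered rectangular distributions of width $1/(16n)$ and one smooth even distribution of width $1/4$. It vanishes outside $[-1/4,1/4]$. Putting each derivative on a separate rectangle, we get
\begin{equation}
\|\varphi_n^{(j)}\|\leq(32n)^j,\qquad j\leq4n .
\label{bump}
\end{equation}

The first pair has identical spectra in all $K$ fields. Take $\chi=\varphi_K(u)\varphi_K(X-\frac12)$ and $g=\Lambda^\dagger\chi$, and let $W$ and $W'$ be the normalized positive and negative parts of $g$. To show that they are far apart, we need to know that $g$ does not oscillate too fast. For a function $v$ with the same support as $\chi$, define $[v]_j=\max_{|\alpha|\leq j}(32K)^{-|\alpha|}\|\partial^\alpha v\|$, where $\alpha=(\alpha_u,\alpha_X)$. We have
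\[
\partial^\alpha D_k^\dagger v=\big[\partial_u^2-4(X+b_k^2)\partial_X^2+(8k-14-4\alpha_X)\partial_X\big]\partial^\alpha v ,
\]
so that $[D_k^\dagger v]_j\leq CK^2[v]_{j+2}$ for $j+2\leq4K$. By Eq.~(\ref{bump}), $[\chi]_{4K}=1$. After $K$ steps we find $\|\partial^{2K}g\|\leq(CK)^{4K}$, where $\partial$ is either $\partial_u$ or $\partial_X$. At the same time, $\|g\|\geq\int u^{2K}g=(2K)!\geq(2K/e)^{2K}$.

The Kolmogorov--Stein inequality \cite{Stein} states that $\|v'\|\leq\frac\pi2\|v\|^{1-1/n}\|v^{(n)}\|^{1/n}$ for a function on the line. We apply it with $n=2K$ in one variable and use the H\"older inequality in the other. This gives $\|\partial g\|\leq CK\|g\|$. Let a bar denote the average over a centered square of side $\ell$ in the plane $(u,X)$, and take $\Phi=\overline{{\rm sgn}\,g}$. Then
\[
\int\Phi g\geq\|g\|-\|g-\overline g\|\geq
\|g\|-\frac\ell2\big(\|\partial_ug\|+\|\partial_Xg\|\big)\geq\frac12\|g\|
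\]
for $\ell=c/K$. Each part of $g$ has the weight $\|g\|/2$, so the averages of $\Phi$ with $W$ and $W'$ differ by at least 1. The gradient of $\Phi$ with respect to $u$ and $\Delta_0$ is at most $C/\ell$. Hence $d\geq c/K$.

The second pair has nearly equal spectra in all fields. Let $u$ have the density $\varphi_n$. Let $X$ be independent of $u$ and take the values $\frac14+i\xi$ with the probabilities $2^{1-n}\binom ni$, where $0\leq i\leq n$ is even in one array and odd in the other. Up to a sign, the difference of the spectra is $2^{1-n}$ times the $n$th finite difference in $X$, with the step $\xi$, of $A_{\varphi_n}(\epsilon_1,X+b^2)$. This finite difference is $\xi^n$ times an average of the $n$th derivative. Eq.~(\ref{key}) with $j=n-1$ and Eq.~(\ref{bump}) give, for every $b$,
\[
\|I_b-I_b'\|\leq2^{1-n}\xi^n\,\frac{n!}{(2n)!}\,\|\varphi_n^{(2n)}\|
\leq2\,(512\,n\xi)^n .
\]
For $\xi=1/(2048n)$ and $n=\lceil\log_2(1/\delta)\rceil$ this is at most $\delta$. The values of $\Delta_0$ in one array are at least $\xi/2$ away from those in the other, so $d\geq\xi/2\geq c/\ln(1/\delta)$. The two pairs together give the lower bound in Eq.~(\ref{acc}). Thus it is of no use, in order of magnitude, to measure in more than $\ln(1/\delta)$ fields.

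Much fewer fields are needed for uniqueness if $u$ and $\Delta_0$ are known to be independent at fixed $\epsilon_0$. This is the case in Refs.~\cite{T96,T97}, but we leave both distributions arbitrary, requiring only exponentially decaying wings. Take the PLE curves at zero field and at one field $b\neq0$. The distribution of $u$ cancels from the ratio of their Fourier transforms. Near $t=0$,
\begin{equation}
\frac{S(t,b)}{S(t,0)}=\frac{\langle\cos t\sqrt{X+b^2}\rangle}{\langle\cos t\sqrt X\rangle}
=\sum_{n=0}^\infty T_nt^{2n},\qquad T_0=1,\quad T_1=-\frac{b^2}{2}.
\label{T}
\end{equation}
We multiply by $\langle\cos t\sqrt X\rangle$ and compare the coefficients of $t^{2n+2}$. The moment $\langle X^{n+1}\rangle$ drops out, and for $n\geq1$ we are left with
\begin{equation}
\frac{nb^2}{(2n+1)!}\langle X^n\rangle=\sum_{i=0}^{n-1}
\left[\binom{n+1}{i}\frac{b^{2(n+1-i)}}{(2n+2)!}+
\frac{(-1)^{n+i}\,T_{n+1-i}}{(2i)!}\right]\langle X^i\rangle .
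\label{rec}
\end{equation}
This recursion gives all moments of the splitting, and hence $F(\Delta_0)$. The ratio $S(t,0)/\langle\cos t\sqrt X\rangle$ then gives all moments of $u$, and hence its distribution. The zero-field curve alone is not enough, since it can always be reproduced by an array with no splitting.

Suppose in addition that $u-\lambda\epsilon_0$ and $X$ are jointly independent of $\epsilon_0$, with $\lambda\neq0$, as they are in Ref.~\cite{T97}. Then $I_b$ is the product of the regular PL spectrum and a function of $\epsilon_1-\lambda\epsilon_0$. In this case one SPL curve, divided by the PL spectrum, can replace the PLE curve. The slope $\lambda$ is given by the shift of the PLE centroid with the detection energy.

Let us apply these results to the parameters reported in Ref.~\cite{T97}: $\sigma_1=21.4$~meV, $\rho=0.945$, and $m_{\rm eff}=0.034m_0$. At fixed $\epsilon_0$ the center of the doublet has the dispersion $s=\sigma_1\sqrt{1-\rho^2}=7.0$~meV. If this center is Gaussian and independent of the splitting, Eq.~(\ref{I}) gives for the intensity in the middle of the line
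\begin{equation}
I_b\propto\big\langle e^{-(X+b^2)/2s^2}\big\rangle,\qquad\text{so that}\qquad
I_b/I_0=e^{-b^2/2s^2}
\label{valley}
\end{equation}
for any $F$. At 2~T one has $b=3.4$~meV, and the intensity falls by 11\%, which is the size of the effect observed in Ref.~\cite{T97}. The same fall would occur with no level repulsion, and even with no splitting. It measures the product $m_{\rm eff}s$ and is not a test of the behavior of $F$ at small $\Delta_0$.

The sum rules separate these parameters, and the effects they predict are large. At 11~T, $b=18.7$~meV. The variance of the PLE line should then grow from $s^2+\sigma_1^2=507$~meV$^2$ by $351$~meV$^2$, or by about 70\%. The term containing $\langle X\rangle$ should make up about 70\% of the change of $\kappa_4$. These are estimates from the published parameters; we have not reanalyzed the measured curves.

The results are exact within the model defined by Eqs.~(\ref{matr}) and (\ref{I}). Their use requires that the doublet be separated from other transitions and that the efficiency of relaxation not depend on the interlevel distance. Resonant phonon-assisted relaxation \cite{Heitz} would violate the latter condition. Eqs.~(\ref{M2}) and (\ref{M4}) provide a check: $M_2$ must be linear in $B^2$, $M_3$ must be constant, and the $B^4$ term of $\kappa_4$ must give the same mass as $M_2$.

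In conclusion, we have shown that selective magnetoluminescence determines the reduced mass and the joint distribution of the ground level, the center of the excited doublet, and its splitting, for any disorder with exponentially decaying tails. Two fields give the parameters that were previously fitted within a Gaussian model. A set of $K$ fields gives the moments up to the order $2K-1$ but not all those of the next order, and the attainable accuracy is given by Eq.~(\ref{acc}). Level repulsion cannot be inferred from a finite set of spectra without an additional hypothesis. The independence of the center and the splitting is sufficient for this purpose, and under it two spectra determine the whole distribution of splittings.

\end{document}
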